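\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\pp}{\mathbb P}
\newcommand{\oo}{\mathcal O}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\el}{el}
\DeclareMathOperator{\Ind}{Ind}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Fibres of Mori fibre spaces with prescribed monodromy}
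\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the monodromy group of a Mori fibre space does not bound the Picard number of its smooth fibres. In each even dimension $n\ge4$ we construct a Fano manifold of Picard number $n+5$ which is a fibre of a Mori fibre space with monodromy of order two. For groups without nontrivial quotients of odd order, we deduce exactly which representations occur inside the N\'eron--Severi space of a smooth fibre. We also realise every finite group as the full monodromy group of a fibre, and prove that the necessary criterion of Codogni, Fanelli, Svaldi and Tasin is not sufficient.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Fano manifold $F$ is called \emph{fibre-like} if it occurs as a fibre in the smooth locus of a Mori fibre space (or MFS). The monodromy of the MFS is a finite group acting on $N^1(F)_\Q$, and its only invariants are the multiples of $K_F$. This is the reason why few Fano manifolds of higher Picard number are fibre-like, and it suggests an inverse problem.

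\begin{question}\label{q}
Which groups, and which of their representations, arise from the smooth fibres of Mori fibre spaces?
\end{question}

Codogni, Fanelli, Svaldi and Tasin \cite{CFST16} proved two criteria. A Fano manifold $F$ is fibre-like if $N^1(F)_\Q^{\Aut(F)}=\Q K_F$. Conversely, if $F$ is fibre-like then $N^1(F)_\Q^{\Mon(F)}=\Q K_F$, where $\Mon(F)$ is the symmetry group of the Mori-theoretic data of $F$. They showed that the second condition characterises fibre-likeness in dimension at most three, and left open whether it always does.

The sequel \cite{CFST18} looks for fibres of large Picard number. Among manifolds which are not products, the best examples found there have even dimension $n$ and $\rho=n+4$. They parametrise linear spaces in an intersection of two quadrics \cite{AC17}. There is also a fourfold with $\rho=9$, studied in \cite{CCF19}.

Our main result is the following (cf.\ Theorems \ref{series} and \ref{weyl}). Recall that the Weyl group $W(D_N)$ acts on $\Q^N$ by permutations and even numbers of sign changes.

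\begin{theorem}\label{main}
For every even $n\ge4$ there is a Fano manifold $F_n$ of dimension $n$ with the following properties.
\begin{itemize}
\item {\bf Picard number:} $\rho(F_n)=n+5$, and $F_n$ is not a product.
\item {\bf Monodromy of order two:} $F_n$ has an involution $\sigma$ such that $N^1(F_n)_\Q^\sigma=\Q K_{F_n}$.
\item {\bf Prescribed monodromy:} for every subgroup $G\subset W(D_{n+4})$ without nonzero fixed vectors, $F_n$ is a fibre of a terminal MFS over a curve whose monodromy group is $G$, acting on $N^1(F_n)_\Q=\Q\oplus\Q^{n+4}$ in the given way.
\end{itemize}
\end{theorem}

For $n=4$ the first two properties are shared by the fourfold of \cite{CCF19} with its Bertini involution. For $n\ge6$ we know of no earlier fibre-like manifold with $\rho\ge n+5$ other than products.

For a large class of groups, Theorem \ref{main} determines which representations can occur inside $N^1(F)_\Q$.

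\begin{corollary}[cf.\ Corollary \ref{reps}]\label{introreps}
Let $G\neq1$ be a finite group with no nontrivial quotient of odd order, such as a $2$-group, a symmetric group or a nonabelian simple group. A rational representation $W$ of $G$ embeds in $N^1(F)_\Q/\Q K_F$, for a smooth fibre $F$ of some MFS with monodromy group $G$, if and only if $W^G=0$.
\end{corollary}

Next we consider the full monodromy group $\Gamma(F)$, generated by all smooth families containing $F$. The following result answers the part of Question \ref{q} about groups, and settles the problem left open in \cite{CFST16}.

\begin{theorem}[cf.\ Theorem \ref{groups}]
For every $m\ge2$ and every subgroup $G\subset S_m$ there is a Fano manifold $F$ of Picard number $m$ with $\Gamma(F)=G$ and $\Mon(F)=S_m$. It is fibre-like if and only if $G$ is transitive. In particular:
\begin{itemize}
\item every finite group is the full monodromy group of a fibre-like manifold;
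\item the necessary criterion of \cite{CFST16} is not sufficient.
\end{itemize}
\end{theorem}

We give two further applications. The first one uses a theorem of Casagrande \cite{Cas25}.

\begin{corollary}[= Corollary \ref{four}]
The Picard numbers of fibre-like Fano fourfolds are exactly $1,2,\dots,10,12,14,16,18$.
\end{corollary}

The second one concerns the question in \cite{CFST16} of whether fibre-like manifolds are $K$-semistable. This fails in Picard number one by \cite{Fuj17}, hence also for products. Starting from a computation of Hwang, Kim and Park \cite{HKP}, we show in Theorem \ref{unstable} that in every Picard number there are fibre-like manifolds, not products, with arbitrarily small stability threshold.

\begin{remark}
The manifold $F_n$ is a half-anticanonical divisor in a moduli space of parabolic bundles with isolated singularities. The geometry of that space is due to Bauer and Mukai \cite{Bau91,Muk05}; see also \cite{AFKM}. Its half-anticanonical system and the involution go back to Coble \cite{Dol04}, and its relation with bundles on hyperelliptic curves is studied in \cite{Kum00}. The idea of producing Fano manifolds by cutting away a small singular locus also appears in \cite{OR24}.
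\end{remark}

Our results fall short of a complete answer to Question \ref{q}. We do not decide which representations are equal to $N^1(F)_\Q$, rather than contained in it, and Corollary \ref{introreps} says nothing about groups of odd order.

\begin{question}
If the monodromy group $G$ of a MFS has odd order, is the Picard number of a smooth fibre bounded in terms of $|G|$?
\end{question}

\section*{Notation}

We work over $\C$, and varieties are irreducible. A MFS is a contraction $f\colon X\to Y$ of normal projective varieties such that $X$ is $\Q$-factorial and klt, $\dim Y<\dim X$, $\rho(X/Y)=1$ and $-K_X$ is $f$-ample. A \emph{smooth fibre} of $f$ is a fibre over the largest smooth open subset of $Y$ above which $f$ is smooth. For a Fano manifold $F$ we identify $\Pic(F)$, $N^1(F)$ and $H^2(F,\Z)$. Representations are finite dimensional.

\section{Preliminary results}

\subsection{Monodromy groups}

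By a \emph{Fano family} we mean a smooth projective morphism $\mathcal X\to U$ with Fano fibres, where $U$ is a smooth quasi-projective variety. If $F$ is the fibre over $t$, the \emph{monodromy group} of the family is the image of $\pi_1(U,t)$ in $\GL(N^1(F))$. The monodromy group of a MFS is that of the family of its smooth fibres. Its space of invariants in $N^1(F)_\Q$ is $\Q K_F$, by \cite[Theorem 2.12 and proof of Theorem 3.4]{CFST16}.

\begin{definition}
The \emph{full monodromy group} $\Gamma(F)\subset\GL(N^1(F))$ is generated by the monodromy groups of all Fano families having $F$ as a fibre.
\end{definition}

Every element of $\Gamma(F)$ extends to an automorphism of the ring $H^*(F,\Q)$ which fixes the Chern classes. It also preserves $\Nef(F)$, because the nef cone is locally constant in Fano families \cite{Wis09}.

\begin{definition}[{\cite{CFST16}}]\label{mon}
Let $n=\dim F$. The group $\Mon(F)$ consists of the elements of $\GL(N^1(F))$ which preserve the line $\Q K_F$, the form $(A,B)\mapsto K_F^{n-2}\cdot A\cdot B$, the nef cone, the types and exceptional divisors of the elementary contractions, and the deformation types of the targets of all contractions.
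\end{definition}

\subsection{From symmetric families to Mori fibre spaces}

We use the following variant of the quotient constructions in \cite{CFST16}. It allows us to keep track of the monodromy group.

\begin{proposition}\label{build}
Let a finite group $G$ act on $\mathcal X$ and $U$, where $\mathcal X\to U$ is an equivariant Fano family. Suppose that a $G$-stable subspace $V\subset H^2(\mathcal X,\Q)$ restricts isomorphically onto $N^1(F)_\Q$ for one, hence every, fibre $F$. Let $\bar G$ be the image of $G$ in $\GL(V)$.
\begin{enumerate}
\item Every fibre $F$ belongs to a Fano family with monodromy group $\bar G$.
\item If $\dim V^G=1$, then every fibre $F$ is a smooth fibre of a MFS over a curve with terminal total space and monodromy group $\bar G$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $T$ be the open subset of the complex regular representation on which $G$ acts freely. Then
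\[
(\mathcal X\times T)/G\longrightarrow U':=(U\times T)/G
\]
is a Fano family with the same fibres. Its local system of second cohomology groups becomes constant, with fibre $V$, on the connected $G$-cover $U\times T$. The deck transformations act through $\bar G$. This proves (1).

For (2), choose $t\in U'$ with fibre $F$. Cut $U'$ by general hypersurfaces of large degree through $t$. By Bertini's theorems we obtain a smooth curve $C^\circ\ni t$ whose preimage in $U\times T$ is connected. The family over $C^\circ$ therefore still has monodromy group $\bar G$. Extend it to a morphism $X_0\to C$ of smooth projective varieties.

By \cite[Corollary 1.3.3]{BCHM}, a $K_{X_0}$-MMP over $C$ ends with a MFS $X\to Z$ over $C$, where $X$ is terminal. We claim that every step is an isomorphism over $C^\circ$. Suppose that this is true up to the model $X_i$. A divisor on $X_i$ defines an invariant section of the local system, hence a constant multiple of the canonical class of the fibres. So all curves in fibres over $C^\circ$ are numerically proportional on $X_i$. An extremal contraction which contracts one of them contracts them all, and is not birational. This proves the claim.

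For the same reason, $X\to Z$ contracts each fibre over $C^\circ$ to a point. Hence $Z=C$.
\end{proof}

To find the subspace $V$ we use the following Lefschetz theorem.

\begin{theorem}[{\cite[Theorem 1]{RS06}}]\label{lefschetz}
Let $M$ be a normal projective variety of dimension at least $4$. If $F$ is a general member of an ample base point free linear system on $M$, then restriction gives an isomorphism $\Cl(M)\to\Cl(F)$.
\end{theorem}

Finally, recall that a pointed polyhedral cone is in a unique way a direct sum of indecomposable cones. Every symmetry of the cone permutes these summands. If $F=F'\times F''$, then $\Nef(F)=\Nef(F')\oplus\Nef(F'')$.

\section{Fibres of large Picard number}

Throughout this section $N\ge8$ is even and $n=N-4$.

\subsection{Preliminaries on parabolic bundles}

Fix general points $p_1,\dots,p_N\in\pp^1$. We consider rank two bundles $E$ of degree zero on $\pp^1$, together with lines $V_i\subset E_{p_i}$. For a line subbundle $L\subset E$, put $I(L)=\{i: L_{p_i}=V_i\}$. The parabolic bundle $(E,V_\bullet)$ is \emph{semistable}, for the weights $(\frac12,\dots,\frac12)$, if
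\begin{equation}\label{stab}
2\deg L+|I(L)|\le N/2
\end{equation}
for all $L$. It is \emph{stable} if the inequality is always strict. Let $M$ be the moduli space of semistable parabolic bundles and let $M^s$ be its stable locus.

\begin{theorem}[{\cite{Bau91,Muk05}; see \cite[Sections 1, 2 and 4]{AFKM}}]\label{bauer}
The space $M$ is a normal projective Fano variety of dimension $N-3$. The open set $M^s$ is smooth and its complement is finite. Moreover, $M$ is isomorphic in codimension one to the blow-up of $\pp^{N-3}$ at $N$ general points. In particular $\Cl(M)\cong\Z^{N+1}$.
\end{theorem}

For a subset $R\subset\{1,\dots,N\}$ of even cardinality, set
\[
E'=\ker\Big(E\to\bigoplus_{i\in R}E_{p_i}/V_i\Big).
\]
Put $V_i'=\ker(E'_{p_i}\to E_{p_i})$ if $i\in R$, and $V_i'=V_i$ otherwise. The \emph{elementary transformation} $\el_R$ sends $(E,V_\bullet)$ to $(E',V'_\bullet)\otimes\oo(|R|/2)$. It is an automorphism of $M$, and these automorphisms form a group $\mathrm{El}\cong(\Z/2)^{N-1}$ \cite[Section 1]{AFKM}. We write $\sigma$ for the elementary transformation centred at all $N$ points.

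Scalars act trivially on the line $\Hom(V_i,E_{p_i}/V_i)$. So these lines form a line bundle on $M^s$, which defines a class $x_i\in\Cl(M)$.

\begin{lemma}\label{curve}
There is a morphism $\ell\colon\pp^1\to M^s$ such that $\deg\ell^*x_N=2$ and $\deg\ell^*(-K_M)=2$.
\end{lemma}

\begin{proof}
Take $E=\oo^{\oplus2}$, fix general lines $V_1,\dots,V_{N-1}\subset\C^2$, and let $V_N$ vary in $\pp^1$. Line subbundles of degree $-d$ depend on $2d+1$ parameters, so each of them contains at most $2d+1$ of the fixed lines. Hence
\[
2\deg L+|I(L)|\le2<N/2
\]
for all $L$ and all $V_N$. This family of stable bundles defines $\ell$. We have $\ell^*x_N=\mathcal Hom(\oo(-1),\oo(1))$, which has degree two.

The tangent space to $M^s$ is the first cohomology group of the sheaf of parabolic endomorphisms. This sheaf is the kernel of $\mathcal End(E)\to\bigoplus_i\Hom(V_i,E_{p_i}/V_i)$. Taking cohomology in our family gives an exact sequence
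\[
0\to\oo\to\oo^{\oplus4}\to\oo^{\oplus(N-1)}\oplus\oo(2)\to\ell^*T_{M^s}\to0.
\]
Thus $\deg\ell^*(-K_M)=2$.
\end{proof}

\begin{lemma}\label{basis}
The classes $K_M,x_1,\dots,x_N$ form a basis of $\Cl(M)_\Q$. The automorphism $\el_R$ fixes $K_M$, changes the sign of $x_i$ for $i\in R$, and fixes the other $x_i$.
\end{lemma}

\begin{proof}
For $i\in R$ there are canonical isomorphisms
\[
V_i'\cong(E_{p_i}/V_i)\otimes T^*_{p_i}\pp^1,\qquad E'_{p_i}/V_i'\cong V_i.
\]
They give $\el_R^*x_i=-x_i$. The rest of the action is clear.

By Lemma \ref{curve} and its analogues for the other indices, each $x_i$ is nonzero. So $K_M,x_1,\dots,x_N$ are nonzero eigenvectors for $N+1$ distinct characters of $\mathrm{El}$. They are therefore independent, and they form a basis by Theorem \ref{bauer}.
\end{proof}

\subsection{The half-anticanonical system}

We need a divisor which misses the singular points of $M$ and is small enough to be Fano.

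\begin{proposition}\label{half}
There is a Cartier divisor $H$ on $M$ with $2H\sim-K_M$. The system $|H|$ has a base point free linear subsystem $\Lambda$, all of whose members are $\sigma$-invariant.
\end{proposition}

\begin{proof}
Let $\pi\colon C\to\pp^1$ be the double cover branched at $p_1,\dots,p_N$, and let $q_i$ be the point above $p_i$. Then $\oo_C(\sum q_i)\cong\pi^*\oo(N/2)$. Choose a square root $\xi$ of this line bundle. To a semistable parabolic bundle we associate
\begin{equation}\label{hecke}
\widetilde E=\xi\otimes\ker\Big(\pi^*E\to\bigoplus_{i=1}^N(E_{p_i}/V_i)\otimes\oo_{q_i}\Big).
\end{equation}
This is a rank two bundle on $C$ with trivial determinant.

We check that $\widetilde E$ is semistable. The kernel in \eqref{hecke} is invariant under the covering involution. If it were unstable, its maximal destabilising line subbundle would also be invariant, and at the generic point it would descend to a line subbundle $L\subset E$. The corresponding subbundle of $\widetilde E$ is
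\[
\xi\otimes\pi^*L\Big(-\sum_{i\notin I(L)}q_i\Big).
\]
Its degree is $2\deg L+|I(L)|-N/2$, which is at most zero by \eqref{stab}. This is a contradiction.

The construction works in families. It therefore defines a morphism $\varphi\colon M\to\mathcal{SU}_C(2)$ to the moduli space of semistable rank two bundles with trivial determinant. The Picard group of that space is infinite cyclic, with ample generator $\Theta$ \cite{DN89}, and $|\Theta|$ is base point free \cite{Ray82}. Put
\[
H=\varphi^*\Theta,\qquad\Lambda=\varphi^*|\Theta|.
\]

Let us see how $\el_R$ affects $\varphi$. For $i\in R$, choose a local coordinate $z$ at $q_i$ such that $z^2$ is a coordinate at $p_i$. Choose a local basis $e_1,e_2$ of $E$ such that $e_1$ spans $V_i$. The kernel in \eqref{hecke} is generated by $e_1,ze_2$. The bundle $E'$ has basis $e_1,z^2e_2$, with $V_i'$ spanned by $z^2e_2$, so its kernel is generated by $ze_1,z^2e_2$. It follows that $\el_R$ replaces $\widetilde E$ by $\widetilde E\otimes\eta_R$, where
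\[
\eta_R=\pi^*\oo(|R|/2)\Big(-\sum_{i\in R}q_i\Big).
\]
The bundle $\eta_R$ has trivial square, and it is trivial when $R=\{1,\dots,N\}$. Hence $\varphi\circ\sigma=\varphi$, and the members of $\Lambda$ are $\sigma$-invariant.

Tensoring by $\eta_R$ is an automorphism of $\mathcal{SU}_C(2)$, so it preserves $\Theta$. Thus $H$ is $\mathrm{El}$-invariant. By Lemma \ref{basis} it is proportional to $K_M$.

We find the constant by restricting to $\ell$. Let $\kappa$ be a line bundle of degree $g(C)-1$. On the base of a family of bundles $\widetilde E$, the pull-back of $\Theta$ is the inverse of $\det R\Gamma(C,\widetilde E\otimes\kappa)$ \cite{DN89}. Along $\ell$ the bundle $\pi^*E$ is constant. So are all the quotients in \eqref{hecke}, except $E_{p_N}/V_N$, which has degree one. Therefore $\deg\ell^*H=1$. Since $\Cl(M)$ is torsion free, Lemma \ref{curve} gives $2H\sim-K_M$.
\end{proof}

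\subsection{The manifolds $F_n$}

\begin{theorem}\label{series}
A general member $F_n$ of $\Lambda$ is a Fano manifold of dimension $n$ and Picard number $n+5$. It is not a product. The involution $\sigma$ acts on $F_n$, and $N^1(F_n)_\Q^\sigma=\Q K_{F_n}$.
\end{theorem}

\begin{proof}
The system $\Lambda$ is ample and base point free. Hence $F_n$ misses the finite set $M\setminus M^s$, and it is smooth and connected of dimension $N-4=n$. By adjunction $-K_{F_n}\sim H|_{F_n}$, which is ample.

By Theorem \ref{lefschetz} and Lemma \ref{basis}, the class $K_{F_n}$ and the restrictions of $x_1,\dots,x_N$ form a basis of $N^1(F_n)_\Q$. Thus $\rho(F_n)=N+1=n+5$. The involution $\sigma$ preserves $F_n$ by Proposition \ref{half}. It fixes the first vector of this basis and changes the sign of all the others.

Now $\sigma$ permutes the indecomposable summands of $\Nef(F_n)$. Different orbits yield independent invariant classes, so there is a single orbit. If it consisted of two summands, $\sigma$ would have trace zero on $N^1(F_n)_\Q$, whereas its trace is $1-N$. So $\Nef(F_n)$ is indecomposable, and $F_n$ is not a product.
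\end{proof}

\begin{remark}
If $\widetilde B\to B$ is a connected \'etale double cover of smooth projective curves, then $(F_n\times\widetilde B)/(\Z/2)\to B$ is a MFS. Its total space and all its fibres are smooth, and its monodromy has order two.
\end{remark}

\begin{theorem}\label{weyl}
Let $G\subset W(D_N)$ be a subgroup with $(\Q^N)^G=0$. Then $F_n$ is a smooth fibre of a MFS over a curve, with terminal total space and monodromy group $G$. The group acts on $x_1,\dots,x_N$ by the given signed permutations.
\end{theorem}

\begin{proof}
Let $(p_1,\dots,p_N)$ vary in a sufficiently small dense $S_N$-stable open subset $B\subset\mathbb A^N$, and let $\mathcal M\to B$ be the relative moduli space. Elementary transformations and relabellings of the points give an action of
\[
\mathrm{El}\rtimes S_N=W(D_N)
\]
on $\mathcal M$, compatible with the action of $S_N$ on $B$. The line bundles $x_i$ are defined on the relative stable locus. As in Lemma \ref{basis}, the group acts on their classes by signed permutations.

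On each fibre $M$, the class $H$ is the unique solution of $2H\sim-K_M$ in $\Cl(M)$. After shrinking $B$, the complete systems $|H|$ therefore form a smooth fibration in projective spaces over $B$, on which $W(D_N)$ acts. Let $U$ be its open subset parametrising smooth divisors contained in the stable locus. The universal divisor $\mathcal X\to U$ is an equivariant Fano family. It contains $F_n$, because the points $p_i$ were general.

Let $V$ be spanned by $K_{\mathcal X/U}$ and the pull-backs of the $x_i$. By the proof of Theorem \ref{series}, it restricts isomorphically onto $N^1(F_n)_\Q$. The action of $G$ on $V=\Q\oplus\Q^N$ is faithful and $\dim V^G=1$. We conclude by Proposition \ref{build}.
\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection{Representations occurring in a fibre}

\begin{corollary}\label{reps}
Let $G$ be a finite group of even order and let $W$ be a rational representation of $G$. Assume that $G$ acts on every irreducible summand of $W$ through a quotient of even order. Then there is a MFS with monodromy group $G$ and a smooth fibre $F$, not a product, such that $W$ embeds in $N^1(F)_\Q/\Q K_F$.
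\end{corollary}

\begin{proof}
For $g\in G$ of even order, let $\varepsilon$ be the character of $\langle g\rangle$ with $\varepsilon(g)=-1$, and put $P_g=\Ind_{\langle g\rangle}^G\varepsilon$. The group $G$ acts on the standard basis of $P_g$ by signed permutations. By Frobenius reciprocity $P_g^G=0$. If $g$ has order two, then $\varepsilon$ is faithful, and so is $P_g$.

Let $W'$ be an irreducible summand of $W$. By assumption some $g\in G$ acts on $W'$ with order two, hence with an eigenvalue $-1$. By Frobenius reciprocity, $W'$ embeds in $P_g$.

Thus $W$ embeds in a faithful direct sum $P$ of representations $P_g$. On $P^{\oplus8}$ every element of $G$ changes an even number of signs. This embeds $G$ in $W(D_N)$, with $N=8\dim P$, as a subgroup without nonzero fixed vectors. Now apply Theorem \ref{weyl}.
\end{proof}

If $G\ne1$ has no nontrivial quotient of odd order, the hypothesis on $W$ just says that $W^G=0$. This condition is also necessary, because $N^1(F)_\Q^G=\Q K_F$. Corollary \ref{introreps} follows.

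\section{Full monodromy groups and the necessary criterion}

The canonical class of a complete intersection records only the sum of the degrees of its equations. Its intersection numbers record only their product. The Chern classes, on the other hand, can recover the individual degrees. We exploit this difference.

Fix $m\ge2$ and a subgroup $G\subset S_m$. Put $c=2\cdot m!$ and $r=(m+1)c$. Let $h_1,\dots,h_m$ be the hyperplane classes on $Z=(\pp^r)^m$, and let
\[
u=h_1+2h_2+\dots+mh_m.
\]
For $\tau\in S_m$ define two very ample classes by
\[
(d_{\tau,1},d_{\tau,2})=
\begin{cases}
(\tau u,\,3\tau u)&\text{if }\tau\in G,\\
(2\tau u,\,2\tau u)&\text{if }\tau\notin G.
\end{cases}
\]
Let $\mathcal D$ be the multiset of these $c$ classes.

\begin{theorem}\label{groups}
Let $F\subset Z$ be a smooth complete intersection of divisors with classes $\mathcal D$. Then $F$ is a Fano manifold of Picard number $m$, with $\Mon(F)=S_m$ and $\Gamma(F)=G$. It is fibre-like if and only if $G$ is transitive.
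\end{theorem}

\begin{proof}
By the Lefschetz hyperplane theorem, $h_1,\dots,h_m$ is a basis of $N^1(F)$. We have
\[
\sum_{d\in\mathcal D}d=4\sum_{\tau\in S_m}\tau u=r(h_1+\dots+h_m).
\]
So $-K_F=h_1+\dots+h_m$, and $F$ is Fano.

Since $r>c$, the projection of $F$ to any proper partial product of $Z$ is surjective, with connected fibres of positive dimension. Hence $\Nef(F)$ is generated by the $h_i$, and its proper faces correspond to contractions of fibre type onto powers of $\pp^r$. In particular $\Mon(F)$ and $\Gamma(F)$ are subgroups of $S_m$.

The class of $F$ in $Z$ is a multiple of $\prod_{\tau\in S_m}(\tau u)^2$, which is symmetric. So $S_m$ preserves all intersection numbers of divisors on $F$. It therefore preserves all the data in Definition \ref{mon}, and $\Mon(F)=S_m$.

Let $\gamma\in\Gamma(F)$. It extends to a ring automorphism fixing the classes
\[
j!\,\mathrm{ch}_j(T_F)=(r+1)\sum_i h_i^j-\sum_{d\in\mathcal D}d^j,\qquad j\ge1.
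\]
It also fixes $\sum_i h_i^j$, since it permutes the $h_i$. For $j\le c$ we have $j\le r$ and $2j<\dim F$. So the map $\mathrm{Sym}^jN^1(F)_\Q\to H^{2j}(F,\Q)$ is injective, again by the Lefschetz theorem.

Thus $\gamma$ fixes the first $c$ power sums of $\mathcal D$ in the polynomial ring $\Q[h_1,\dots,h_m]$. By Newton's identities it fixes $\prod_{d\in\mathcal D}(T-d)$. By unique factorisation it preserves $\mathcal D$. The primitive vectors in $\mathcal D$ form the orbit $Gu$, and $u$ has trivial stabiliser in $S_m$. Hence $\gamma\in G$.

Conversely, $gd_{\tau,a}=d_{g\tau,a}$ for $g\in G$. So $G$ acts on the family of smooth complete intersections, parametrised by an open subset of $\prod_{\tau,a}|d_{\tau,a}|$. We apply Proposition \ref{build} with $V=\langle h_1,\dots,h_m\rangle$. It shows that $G\subset\Gamma(F)$, and that $F$ is fibre-like if $G$ is transitive.

If $G$ is not transitive, then $\dim N^1(F)_\Q^{\Gamma(F)}\ge2$, so $F$ is not fibre-like.
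\end{proof}

Letting a nontrivial finite group act on itself by translations, we realise it as the full monodromy group of a fibre-like manifold. The trivial group is realised by projective space.

\begin{example}
Take $m=2$ and $G=1$. Then $F\subset\pp^{12}\times\pp^{12}$ is a complete intersection of bidegrees
\[
(1,2),\quad(3,6),\quad(4,2),\quad(4,2).
\]
Both its elementary contractions are fibrations onto $\pp^{12}$, and exchanging $h_1$ and $h_2$ preserves $K_F$ and all intersection numbers of divisors. So $F$ satisfies the necessary criterion of \cite{CFST16}. It is not fibre-like.
\end{example}

\section{Fourfolds}

Hyperplane sections of a variety with isolated singularities also give a fibre-like fourfold of Picard number seven.

\begin{lemma}\label{seven}
There is a fibre-like Fano fourfold of Picard number $7$.
\end{lemma}

\begin{proof}
Let $(M,H)$ be the polarised toric fivefold of the lattice polytope
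\[
\Delta=\Big\{y\in[0,1]^6:\ \sum y_i=3\Big\}.
\]
It has twelve facets, given by $y_i=0$ and $y_i=1$, so $\Cl(M)$ has rank $7$. All facets of $2\Delta$ are at lattice distance one from $(1,\dots,1)$, so $-K_M\sim2H$.

On a face of positive dimension at least two coordinates are nonconstant. The remaining coordinates are part of a basis of the dual lattice. Hence $M$ is smooth away from its torus-fixed points.

The system $|H|$ is base point free. So a general $F\in|H|$ is a smooth Fano fourfold, and $\rho(F)=7$ by Theorem \ref{lefschetz}.

Permutations of the coordinates and the map $y\mapsto(1,\dots,1)-y$ generate a finite group $G$ acting on $M$ and on $|H|$. It is transitive on the boundary divisors, so $\dim\Cl(M)_\Q^G=1$. We apply Proposition \ref{build} to the family of smooth members of $|H|$ which miss the singular points of $M$.
\end{proof}

\begin{corollary}\label{four}
The Picard numbers of fibre-like Fano fourfolds are exactly $1,2,\dots,10,12,14,16,18$.
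\end{corollary}

\begin{proof}
For $\rho=1,\dots,6$ we take, in this order:
\begin{itemize}
\item $\pp^4$;
\item $\pp^2\times\pp^2$;
\item an intersection of two divisors of degree $(1,1,1)$ in $(\pp^2)^3$;
\item $(\pp^1)^4$;
\item a divisor of degree $(1,\dots,1)$ in $(\pp^1)^5$;
\item the toric del Pezzo fourfold $V_4$.
\end{itemize}
These are fibre-like by \cite{CFST16} or by Proposition \ref{build}. The values $7$ and $9$ are given by Lemma \ref{seven} and Theorem \ref{main}.

For $1\le d\le6$ there is a del Pezzo surface $S$ of degree $d$ with $N^1(S)_\Q^{\Aut(S)}=\Q K_S$. For $d=3$ take the Fermat cubic, and otherwise see \cite[Section 4]{CFST16}. Then $S\times S$ satisfies the sufficient criterion. This gives $\rho=8,10,\dots,18$.

Conversely, a Fano fourfold $F$ with $\rho(F)\ge10$ is a product $S_1\times S_2$ of del Pezzo surfaces \cite{Cas25}, so $\rho(F)\le18$. If $\rho(F)$ is odd, we may assume $\rho(S_1)>\rho(S_2)$, and then $\rho(S_1)\ge6$.

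We claim that $\Nef(S_1)$ is indecomposable. The Weyl group of $S_1$ permutes the components of $K_{S_1}$ along the summands of this cone, and it acts irreducibly on $K_{S_1}^\perp$. So the number of summands is $1$ or $\rho(S_1)$. The second case is impossible, since the cone has at least $16$ facets and is not simplicial.

Therefore $\Nef(S_1)$ is the unique summand of $\Nef(F)$ of largest dimension. The component $K_{S_1}$ of $K_F$ is then fixed by $\Gamma(F)$, and $F$ is not fibre-like.
\end{proof}

\section{Fibre-likeness and $K$-stability}

Let $F$ be a Fano manifold and let $E$ be a prime divisor over $F$, with log discrepancy $A(E)$. Put
\[
S(E)=\frac1{\vol(-K_F)}\int_0^\infty\vol(-K_F-tE)\,dt,\qquad
\delta(F)=\inf_E\frac{A(E)}{S(E)}.
\]
By \cite{Fuj19,Li17}, $F$ is $K$-semistable if and only if $\delta(F)\ge1$.

\begin{theorem}\label{unstable}
For every $m\ge2$ and $\epsilon>0$ there is a fibre-like Fano manifold $F$, not a product, with $\rho(F)=m$ and $\delta(F)<\epsilon$.
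\end{theorem}

\begin{proof}
For $k\ge2$, let $Y$ be the variety of $k$-dimensional subspaces of $\C^{2k+1}$ which are isotropic for a skew form of rank $2k$. We recall its geometry from \cite{Mih07,Pas09}. It is a Fano manifold with $\Pic(Y)=\Z H$, where $H$ is very ample and $-K_Y=(k+2)H$. The subspaces containing the kernel of the form make up a smooth subvariety of codimension two. Let $\widetilde Y$ be its blow-up, with exceptional divisor $E$. The class $H-E$ is nef, being the pull-back of the ample generator on the Lagrangian Grassmannian.

As a representation of $\mathrm{Sp}_{2k}$, the space $H^0(Y,dH)$ is the sum of the irreducible modules with highest weights $j\omega_k+(d-j)\omega_{k-1}$, for $0\le j\le d$. The $j$-th summand vanishes to order $j$ along $E$. By Weyl's dimension formula, the limiting distribution of $s=j/d$ has density proportional to $s(1-s^2)^{k-1}$. With $p=\dim Y$, we obtain
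\begin{equation}\label{volume}
(H-tE)^p=(1-t^2)^kH^p,\qquad0\le t\le1.
\end{equation}
This is the computation behind \cite[Proposition 3.13]{HKP}.

Let $D=H_1+\dots+H_m$ on $Y^m$, and let $F\in|D|$ be general. Then $-K_F=(k+1)D|_F$ and $\rho(F)=m$. Proposition \ref{build}, applied to the action of $S_m$, shows that $F$ is fibre-like. As in the proof of Theorem \ref{groups}, the nontrivial contractions of $F$ are its projections onto proper partial products of $Y^m$. A product decomposition would force $F\cong Y^m$, which is impossible for reasons of dimension.

Denote again by $E$ the exceptional divisor on $\widetilde Y\times Y^{m-1}$. By Bertini's theorems and adjunction, it cuts out on the preimage of $F$ a prime divisor $E_F$ with $A(E_F)=2$. For $0\le t\le1$ the class $D-tE$ is nef. Hence \eqref{volume} gives
\[
\vol(D|_F-tE_F)=(D-tE)^{mp-1}\cdot D\ \ge\ (D-tE)^{mp}=(1-t^2)^k\vol(D|_F).
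\]
Therefore
\[
S(E_F)\ge(k+1)\int_0^{1/\sqrt k}(1-kt^2)\,dt=\frac{2(k+1)}{3\sqrt k}.
\]
We conclude that $\delta(F)<3/\sqrt k$, which is less than $\epsilon$ for large $k$.
\end{proof}

\end{document}
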